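\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ol}{\overline}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

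\begin{document}

\title[Realizing wild monoids]{Realizing wild monoids by means of\\ generic rank functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara and Goodearl realized a particular wild refinement monoid $\calM$ as the monoid $V(E)$ of finitely generated projective modules over an exchange $K$-algebra $E$, for any field $K$. We prove general theorems of this kind. Every cancellative conical refinement monoid, of any cardinality, is realized by an exchange $K$-algebra. So is the monoid of coinvariants of $V(R)$ under any automorphism of a regular $K$-algebra $R$, and $\calM$ is of this form. Moreover, every conical commutative monoid order-embeds in the $V$-monoid of an exchange $K$-algebra, and every cancellative one order-embeds in that of a regular $K$-algebra. For instance, a unit-regular ring $R$ may have a module $Q$ such that $Q^2\cong R^3$ although $R$ does not embed in $Q$. The main tool is a formula for the rank of a polynomial in a generic morphism. It also shows that every Sylvester matrix rank function on a $K$-algebra is induced from a unit-regular ring.
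\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Realization Problem}
Direct sum decompositions of the finitely generated projective modules over a ring $R$ are recorded by a commutative monoid $V(R)$. For exchange rings, which include the (von Neumann) regular rings and the C*-algebras of real rank zero, this monoid is conical and has refinement \cite{AGOP}. The \emph{Realization Problem} is to decide which conical refinement monoids arise in this way; see \cite{Areal} and \cite[Chapter 1]{ABCPV}. Refinement alone forces no cancellation or comparison law, because every conical monoid order-embeds in a conical refinement monoid \cite{Wemb}. Thus a basic part of the problem is whether regular rings or exchange rings obey any such law.

For regular rings some bound on size is necessary: Wehrung found a dimension group of cardinality $\aleph_2$ whose positive cone is not realized by a regular ring \cite{W98}. Later he found one of cardinality $\aleph_3$ whose positive cone is realized by an exchange ring but by no regular ring \cite{W13}.

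\subsection{Earlier work on tame and wild monoids}
Direct limits of finitely generated refinement monoids are called \emph{tame}, and all other refinement monoids \emph{wild}. Tame monoids are separative and unperforated \cite{TW}. Ara, Bosa and Pardo realized all finitely generated conical refinement monoids by regular algebras \cite{ABP}, and this has been extended to the countable super adaptable monoids, which are again tame \cite{ABCPV}.

Knowledge of the wild case rests on special constructions. The main theorems of Ara and Goodearl \cite[Theorems 4.10 and 5.5]{AG} concern one wild monoid $\calM$, which is separative and unperforated. They realize it by an exchange algebra over any field, and by a regular algebra over any countable field. Goodearl obtained unit-regular rings with torsion in $K_0$, but these groups are strictly unperforated \cite{Gtors}. Very recently, two simple C*-algebras of real rank zero have been constructed which are not separative. One has a nonzero finite projection $e$ with $e\oplus e$ properly infinite \cite{RR0}, and the other is stably finite of stable rank two \cite{AGL}. So non-separative exchange algebras over $\mathbb C$ are known. The paper \cite{RR0} also treats perforation in real rank zero.

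\subsection{Realization and embedding theorems}
We prove the following for an arbitrary field $K$.

(I) \emph{Every cancellative conical refinement monoid is realized by an exchange $K$-algebra} (Theorem \ref{thm:canc}). There is no restriction on cardinality or on perforation.

(II) \emph{If $\sigma$ is an automorphism of a regular $K$-algebra $R$, then the monoid of coinvariants $V(R)_\sigma$ is realized by an exchange $K$-algebra} (Theorem \ref{thm:laurent}). One commutative algebra $R$ already gives the exchange realization of $\calM$ (Example \ref{ex:M}).

(III) \emph{Every conical commutative monoid order-embeds in $V(E)$ for some exchange $K$-algebra $E$} (Theorem \ref{thm:embed}). Hence a cancellation or comparison law holds for all exchange $K$-algebras only if it holds for all conical monoids.

(IV) \emph{Every cancellative conical monoid order-embeds in $V(R)$ for some regular $K$-algebra $R$ with $V(R)$ cancellative} (Theorem \ref{thm:reg}). To our knowledge, this gives the first regular rings in which $(n+1)x\le ny$ does not imply $x\le y$.

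These results fall short of a full solution of the Realization Problem. In (III) and (IV) we obtain embeddings rather than isomorphisms. We do not decide whether regular rings are separative, and we do not generalize the regular realization of $\calM$ in \cite{AG}.

\subsection{Connections with Sylvester rank functions}
Our rings are built by adjoining elements freely, in the tradition of Bergman \cite{Berg}, who proposed in \cite{Berg2} to study regular rings by adjoining inner inverses. We do not compute the $V$-monoids of the intermediate rings. Instead we carry along a rank function with values in an ordered monoid. When a generic morphism is adjoined, the new ranks are minima over lattices of subspaces, much as for the noncommutative rank of a linear matrix \cite{FR}. Such minima need not exist in a partially ordered group, so we adjoin them formally. All the required inequalities are witnessed by \emph{order-preserving} maps of the subspace lattices, and a fixed point argument then shows that the original order is undisturbed.

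With real values, the same argument shows that every Sylvester matrix rank function on a $K$-algebra is induced from a regular ring (Corollary \ref{cor:sylv}). This question is discussed in \cite[Section 5]{JZ} in connection with the Atiyah Problem. The case of values in $\frac1n\Z$ is due to Schofield \cite[Chapter 7]{Scho}.

We deduce (III) from (II) and (IV). The idea that perforation can be turned into non-cancellation, by way of infinite sums or a crossed product by $\Z$, comes from R{\o}rdam \cite{Ror}; see also \cite{OPP,RR0}.

\section{Background and preliminaries}

Fix a field $K$. Tensor products are over $K$, and algebras need not be unital.

\subsection{Monoids and ordered groups}
All monoids are commutative. A monoid is \emph{conical} if $x+y=0$ forces $x=y=0$. Unless another order is specified, $x\le y$ means that $y=x+z$ for some $z$. An \emph{order-embedding} is an injective homomorphism $\phi$ such that $\phi(x)\le\phi(y)$ if and only if $x\le y$. For an automorphism $\sigma$ of a monoid $N$, the monoid of \emph{coinvariants} $N_\sigma$ is obtained by imposing the relations $\sigma x=x$.

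An \emph{ordered monoid} is a monoid with a translation-invariant partial order, and an \emph{ordered group} is an ordered monoid which is a group. The cancellative conical monoids are the positive cones $G^+$ of the ordered groups $G$. Such a cone has refinement exactly when $G$ has \emph{interpolation}: if $A,B\subseteq G$ are finite and nonempty and $a\le b$ for all $a\in A$, $b\in B$, then some $g\in G$ lies above $A$ and below $B$ \cite[Chapter 2]{poag}.

\subsection{Rings and categories}\label{subs:rings}
We view $V(R)$ as the monoid of equivalence classes of idempotent matrices over $R$. For an idempotent $e\in R$, the monoid $V(eRe)$ is the o-ideal of $V(R)$ generated by $[e]$. A unital ring $R$ is an \emph{exchange ring} if for each $a\in R$ there is an idempotent $p\in aR$ with $1-p\in(1-a)R$. If $a$ is itself idempotent, then $p=a$, because $ap=p$ and $a(1-p)=0$. A directed union of unital exchange rings is an exchange ring in the sense of \cite{Aext}. Every regular ring is the directed union of its corners $eRe$.

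By a \emph{category} we mean a small additive $K$-linear category. Such a category $\calC$ gives an algebra $R_\calC=\bigoplus_{U,W}\calC(U,W)$, which is a directed union of corners of the form $\End(U)$. The monoid $V(R_\calC)$ consists of the classes of the idempotent endomorphisms in $\calC$. For a finite-dimensional vector space $S$, the object $U\otimes S\cong U^{\dim S}$ is functorial in $U$ and $S$, and we abbreviate $a\otimes1_S$ to $a_S$. We write $a\precsim b$ if $a=ybz$ for some morphisms $y,z$.

Given objects $P,Q$, let $\calC\langle x\rangle$ be the category obtained by freely adjoining a morphism $x\colon P\to Q$. It has the same objects as $\calC$, and
\begin{equation}\label{eq:free}
\calC\langle x\rangle(U,W)=\calC(U,W)\oplus\bigoplus_{n\ge0}\calC(Q,W)\otimes\calC(Q,P)^{\otimes n}\otimes\calC(U,P),
\end{equation}
where $c\otimes e_1\otimes\dots\otimes e_n\otimes b$ stands for $cxe_1x\cdots e_nxb$.

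\subsection{Rank functions}
A \emph{rank function} on $\calC$ with values in an ordered monoid $\Omega$ assigns an element $\rho(a)\in\Omega$ to each morphism $a$, subject to:
\begin{enumerate}
\item[(R1)] $\rho(0)=0$;
\item[(R2)] $\rho(ab)\le\rho(a)$ and $\rho(ab)\le\rho(b)$;
\item[(R3)] $\rho(a\oplus b)=\rho(a)+\rho(b)$;
\item[(R4)] $\rho\sm ac0b\ge\rho(a)+\rho(b)$.
\end{enumerate}
The \emph{size} of an object is $|U|=\rho(1_U)$. For $a\colon U\to W$ we have $0\le\rho(a)\le|U|,|W|$. Since $a+b\precsim a\oplus b$, the function $\rho$ is subadditive. Hence the \emph{null} morphisms, those of rank $0$, form an ideal, and $\rho$ passes to the quotient by this ideal. We call $s\colon Q\to P$ \emph{full} if $\rho(s)=|P|=|Q|$.

\subsection{The monoid $\calM$}
The monoid studied in \cite{AG} has generators $x_l$, $y_l$, $z_l$, $a_{l+1}$ for $l\ge0$, and relations
\begin{equation}\label{eq:M}
\begin{gathered}
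x_0+y_0=x_0+z_0,\qquad x_l=x_{l+1}+y_{l+1}=x_{l+1}+z_{l+1},\\
y_l=y_{l+1}+a_{l+1},\qquad z_l=z_{l+1}+a_{l+1}.
\end{gathered}
\end{equation}

\section{Generic rank functions}

In this section a rank function on $\calC$ is extended to $\calC\langle x\rangle$ in two ways. The first makes $x$ generic, and the second makes it inverse to a given full morphism. We start with the monoid of formal minima in which the first extension takes its values.

\begin{construction}
Let $\Omega$ be an ordered monoid. Consider pairs $(L,f)$, where $L$ is a poset with a least element and the ascending chain condition, of cardinality at most $\operatorname{card}K+\aleph_0$, and $f\colon L\to\Omega$ is any function whose range has a lower bound. Declare that
\[
(L,f)\le(L',f')
\]
if there is an order-preserving map $\varphi\colon L'\to L$ with $f(\varphi(l))\le f'(l)$ for all $l\in L'$. The sum of $(L,f)$ and $(L',f')$ is $L\times L'$ with the function $(l,l')\mapsto f(l)+f'(l')$. Identifying two pairs when each is below the other, we obtain an ordered monoid $\LL(\Omega)$.

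The one-point posets form a copy of $\Omega$ in $\LL(\Omega)$. For $g\in\Omega$, we have $g\le(L,f)$ if and only if $g\le f(l)$ for all $l$.
\end{construction}

The next lemma is the reason for requiring $\varphi$ to be order-preserving. It uses the simplest case of the Knaster--Tarski fixed point principle.

\begin{lemma}\label{lem:fixed}
For every ordered group $G$, there are an ordered group $\widehat G$ and an order-preserving homomorphism $\LL(G)\to\widehat G$ whose restriction to $G$ is an order-embedding.
\end{lemma}

\begin{proof}
In the Grothendieck group of $\LL(G)$, the differences $\beta-\alpha$ with $\alpha\le\beta$ form a submonoid $C$. Let $\widehat G$ be the quotient by $C\cap-C$, with the image of $C$ as positive cone. Suppose that $g\in G$ becomes positive. Then $g+\alpha+\gamma=\beta+\gamma$ for some $\alpha\le\beta$ and $\gamma$ in $\LL(G)$. Writing $\alpha+\gamma=(L,f)$, we get $(L,f)\le g+(L,f)$. So there is an order-preserving $\varphi\colon L\to L$ with
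\[
f(\varphi(l))\le g+f(l)\qquad(l\in L).
\]
The iterates under $\varphi$ of the least element of $L$ form an ascending chain, which stops at a fixed point. At that point the inequality gives $0\le g$.
\end{proof}

Fix $\calC$ and $x\colon P\to Q$ as in \eqref{eq:free}. A \emph{system} from $U$ to $W$ consists of a finite-dimensional vector space $S$ and a morphism
\[
A=\begin{pmatrix}d&c\\b&e\end{pmatrix}\colon U\oplus(Q\otimes S)\longrightarrow W\oplus(P\otimes S)
\]
of $\calC$, such that $e$ is strictly triangular with respect to some basis of $S$. We say that $A$ \emph{represents} the morphism
\[
d+cx_S(1-ex_S)^{-1}b=d+\sum_{n\ge0}cx_S(ex_S)^nb
\]
of $\calC\langle x\rangle$. This is the result of feeding the second output of $A$ back into its second input through $x_S$.

Using bases of $\calC(U,P)$, $\calC(Q,P)$ and $\calC(Q,W)$, write
\[
b=\sum b_i\otimes\beta_i,\qquad e=\sum e_j\otimes\varepsilon_j,\qquad c=\sum c_k\otimes\gamma_k,
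\]
with $\beta_i\in S$, $\varepsilon_j\in\End_K(S)$ and $\gamma_k\in S^*$. The condition on $e$ says that all sufficiently long products of the $\varepsilon_j$ vanish. In the represented morphism, the coefficient of $c_kxe_{j_1}x\cdots e_{j_n}xb_i$ is
\begin{equation}\label{eq:coeff}
\gamma_k\varepsilon_{j_1}\cdots\varepsilon_{j_n}\beta_i.
\end{equation}
Let $S_0\subseteq S$ be invariant under the $\varepsilon_j$. If $S_0$ contains the $\beta_i$, then $A$ has a \emph{restriction} $A_0$, which is a system on $S_0$. If $S_0$ is killed by the $\gamma_k$, then $A$ has a \emph{quotient} $\ol A$, which is a system on $S/S_0$. Both represent the same morphism as $A$.

Part (d) below is Sch\"utzenberger's uniqueness of minimal linear representations (cf.\ \cite{BR}).

\begin{lemma}\label{lem:systems}
{\rm(a)} Let $A_1$ on $S_1$ represent $p_1\colon U\to U'$, and let $A_2$ on $S_2$ represent $p_2\colon U'\to W$. Then $p_2p_1$ is represented on $S_1\oplus S_2$ by
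\[
A_2*A_1:=(A_2\oplus1_{P\otimes S_1})(A_1\oplus1_{Q\otimes S_2}),
\]
with the evident reordering of summands.

{\rm(b)} Every morphism of $\calC\langle x\rangle$ is represented by a system.

{\rm(c)} Any morphism $\sm{p_1}{p_3}0{p_2}$ is represented by a system $\sm{A_1}*0{A_2}$ on a space $S_1\oplus S_2$, where $A_i$ is a system on $S_i$ representing $p_i$.

{\rm(d)} Two systems representing the same morphism become isomorphic after each is replaced by a quotient of a restriction.
\end{lemma}

\begin{proof}
(a) With subscripts denoting the blocks of $A_1$ and $A_2$, the $e$-block of $A_2*A_1$ is $\sm{e_1}0{b_2c_1}{e_2}$, which is strictly triangular in a suitable basis. Performing the feedback first on $S_1$ and then on $S_2$ gives $p_2p_1$.

(b) Morphisms of $\calC$ are represented with $S=0$, and $x$ is represented by $\sm0110$ with $S=K$. Products are covered by (a). Sums are represented by the \emph{parallel connection} on $S_1\oplus S_2$, which has $d=d_1+d_2$, $c=(c_1\ c_2)$, $b=\binom{b_1}{b_2}$ and $e=e_1\oplus e_2$.

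(c) Let $p_i\colon U_i\to W_i$ for $i=1,2$. Take the parallel connection of a system $A_1$ for $p_1$ and a system for the column $\binom{p_3}{p_2}$, both padded with zeros. Here $A_2$ is the latter system with its $W_1$-component deleted.

(d) Restrict to the smallest possible subspace, and then factor out the largest possible one. Now $S$ is spanned by the vectors $\varepsilon_{j_1}\cdots\varepsilon_{j_n}\beta_i$, and a linear combination of them vanishes exactly when all the functionals $\gamma_k\varepsilon_{l_1}\cdots\varepsilon_{l_m}$ kill it. Hence the system is determined up to isomorphism by $d$ and the scalars \eqref{eq:coeff}. By \eqref{eq:free}, these depend only on the represented morphism.
\end{proof}

Let $\Sub S$ be the lattice of subspaces of $S$. For $Y\in\Sub S$, composing $A$ with the inclusion of $Y$ and the projection onto $S/Y$ gives a morphism
\[
A[Y]\colon U\oplus(Q\otimes Y)\longrightarrow W\oplus(P\otimes S/Y)
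\]
of $\calC$.

\begin{proposition}\label{prop:generic}
Let $\rho$ be a rank function on $\calC$ with values in $\Omega$. For a system $A$, put
\[
\lambda(A)=\bigl(\Sub S,\ Y\mapsto\rho(A[Y])\bigr)\in\LL(\Omega).
\]
Then $\lambda(A)$ depends only on the morphism represented by $A$, and $\lambda$ is a rank function on $\calC\langle x\rangle$ extending $\rho$. For $d\in\calC(U,W)$, $c\in\calC(Q,W)$ and $g\in\Omega$,
\begin{equation}\label{eq:lower}
g\le\rho(d)+|P|\quad\text{and}\quad g\le\rho(d\ \ c)\qquad\Longrightarrow\qquad g\le\lambda(d\ \ cx).
\end{equation}
\end{proposition}

\begin{proof}
Every map between subspace lattices used in this proof is order-preserving.

Let $A_0$ be a restriction of $A$ to $S_0$. On $U\oplus(Q\otimes(Y\cap S_0))$, the morphism $A[Y]$ equals $A_0[Y\cap S_0]$ followed by a split monomorphism. Hence
\[
A_0[Y\cap S_0]\precsim A[Y]\quad\text{for all }Y,\qquad A[Y]\precsim A_0[Y]\quad\text{for }Y\subseteq S_0,
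\]
and so $\lambda(A_0)=\lambda(A)$. Next let $\ol A$ be a quotient of $A$ by $S_0$. Then $A[Y]$, followed by the projection onto $W\oplus(P\otimes S/(Y+S_0))$, equals $\ol A[(Y+S_0)/S_0]$ preceded by a split epimorphism. Hence
\[
\ol A[(Y+S_0)/S_0]\precsim A[Y]\quad\text{for all }Y,\qquad A[Y]\precsim\ol A[Y/S_0]\quad\text{for }Y\supseteq S_0,
\]
and so $\lambda(\ol A)=\lambda(A)$. By Lemma \ref{lem:systems}(d), $\lambda$ is well defined on morphisms. Taking $S=0$, we see that it extends $\rho$ and satisfies (R1).

The definition of $A_2*A_1$ gives
\[
(A_2*A_1)[Y_1\oplus0]\precsim A_1[Y_1],\qquad(A_2*A_1)[S_1\oplus Y_2]\precsim A_2[Y_2]
\]
for $Y_i\subseteq S_i$. This proves (R2).

Let $A=\sm{A_1}*0{A_2}$ be a system on $S=S_1\oplus S_2$. Given $Y\subseteq S$, put $Y_1=Y\cap S_1$, and let $Y_2$ be the projection of $Y$ to $S_2$. Split the exact sequences
\[
0\to Y_1\to Y\to Y_2\to0,\qquad0\to S_1/Y_1\to S/Y\to S_2/Y_2\to0.
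\]
Then $A[Y]$ becomes block triangular with diagonal blocks $A_1[Y_1]$ and $A_2[Y_2]$. So the map $Y\mapsto(Y_1,Y_2)$ shows that $\lambda(A_1)+\lambda(A_2)\le\lambda(A)$. With Lemma \ref{lem:systems}(c), this proves (R4) and one inequality in (R3). The other follows from
\[
(A_1\oplus A_2)[Y_1\oplus Y_2]=A_1[Y_1]\oplus A_2[Y_2].
\]

Finally, $(d\ \ cx)$ is represented on $S=K$ by $A=\left(\begin{smallmatrix}d&0&c\\0&1_P&0\end{smallmatrix}\right)$. Here $A[0]=d\oplus1_P$ and $A[K]=(d\ \ 0\ \ c)$, which gives \eqref{eq:lower}.
\end{proof}

For real values, the second extension is due to Schofield \cite[Chapter 7]{Scho}.

\begin{proposition}\label{prop:invert}
Let $\rho$ be a rank function on $\calC$ such that all sizes are invertible in $\Omega$, and let $s\colon Q\to P$ be full. For a system $A$, put
\[
A^s=\begin{pmatrix}d&c\\b&e-s_S\end{pmatrix},\qquad\rho'(A)=\rho(A^s)-|P\otimes S|.
\]
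Then $\rho'$ defines a rank function on $\calC\langle x\rangle$ extending $\rho$, for which $1-sx$ and $1-xs$ are null.
\end{proposition}

\begin{proof}
For a restriction $A_0$ we have $A^s=\sm{A_0^s}*0h$, and for a quotient $\ol A$ we have $A^s=\sm h*0{\ol A^s}$. In either case $h\colon Q^n\to P^n$ can be taken triangular with diagonal entries $-s$, where $n$ is the drop in dimension. By (R4), $\rho(A^s)$ is at least $n|P|$ plus the rank of the other diagonal block. Subadditivity gives the reverse inequality, since the remaining block column or row factors through $Q^n$ or $P^n$. Thus $\rho'$ is well defined on morphisms by Lemma \ref{lem:systems}(d), and it extends $\rho$.

Axiom (R2) follows from $(A_2*A_1)^s=(A_2^s\oplus1_{P\otimes S_1})(A_1^s\oplus1_{Q\otimes S_2})$. Axiom (R3) is clear, and (R4) follows from Lemma \ref{lem:systems}(c). The morphisms $1-sx$ and $1-xs$ have systems on $S=K$ with $A^s=\sm1{-s}1{-s}$ and $A^s=\sm1{-1}s{-s}$. These have ranks $|P|$ and $|Q|$, so both morphisms are null.
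\end{proof}

\section{Realizing cancellative monoids}

We now iterate the two extensions. Allowing the group of values to grow will produce regular rings, and keeping it fixed will produce exchange rings.

For an ordered group $G$, let $\Up(G)$ be the monoid of nonempty upper subsets of $G$, added elementwise and ordered by reverse inclusion. We identify $g\in G$ with $g+G^+$. The rule $(L,f)\mapsto\bigcup_lf(l)$ is an order-preserving homomorphism
\begin{equation}\label{eq:union}
\LL(\Up(G))\longrightarrow\Up(G)
\end{equation}
which is the identity on $\Up(G)$.

\begin{definition}
Let $\rho$ be a rank function on $\calC$. The pair $(\calC,\rho)$ has \emph{type} A if $\rho$ takes values in an ordered group $G$. It has \emph{type} B if $\rho$ takes values in $\Up(G)$ for an ordered group $G$ with interpolation, and moreover:
\begin{itemize}
\item all sizes lie in $G$;
\item each $\rho(a)$ has the form $F+G^+$ with $F$ finite;
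\item $\rho$ takes only finitely many values on each finite-dimensional subspace of each $\calC(U,W)$.
\end{itemize}
An \emph{extension} of $(\calC,\rho)$ is a pair of the same type, together with a rank-preserving linear functor from $\calC$ which is injective on objects. In type A, the group $G$ may be enlarged by an order-embedding. In type B, it stays fixed.

A pair of either type is \emph{closed} if the following conditions hold.
\begin{enumerate}
\item[(C1)] Every element of $G^+$ is the size of an object.
\item[(C2)] Every null morphism is zero.
\item[(C3)] Suppose that morphisms $a_i\colon U_i\to W$ and objects $Z_i$ satisfy
\[
\rho(a_1\ \ a_2)=|W|=|Z_1|+|Z_2|,\qquad|Z_i|\le\rho(a_i)\quad(i=1,2).
\]
Then there are $x_i\colon Z_i\to U_i$ such that $(a_1x_1\ \ a_2x_2)\colon Z_1\oplus Z_2\to W$ is an isomorphism.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:closed}
Every pair of type {\rm A} or {\rm B} has a closed extension.
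\end{lemma}

\begin{proof}
We use five operations:
\begin{enumerate}
\item Adjoin an object of size $g\in G^+$. That is, form the product of $\calC$ with the category of matrices over $K$, and put $\rho(a,m)=\rho(a)+\rank(m)g$.
\item Factor out the null morphisms.
\item Adjoin a generic morphism, by composing the function $\lambda$ of Proposition \ref{prop:generic} with the map of Lemma \ref{lem:fixed} in type A, or with \eqref{eq:union} in type B.
\item Invert a full morphism, by Proposition \ref{prop:invert} followed by (2).
\item Take the direct limit of a chain of extensions.
\end{enumerate}
Each operation produces an extension. Only the finiteness conditions of type B under (3) and (4) need comment. Let $p$ range over the span of $p_1,\dots,p_n\in\calC\langle x\rangle(U,W)$. Choose systems for the $p_i$, multiply their first rows by scalars, and connect them in parallel. This gives systems $A_p$ for all $p$, on one space $S$, lying in a finite-dimensional space of morphisms. After choosing bases of $Y$ and $S/Y$, the entries of $A_p[Y]$ are linear combinations of those of $A_p$. So all the morphisms $A_p[Y]$ and $A_p^s$ lie in finitely many finite-dimensional spaces, and only finitely many ranks occur among them. Both finiteness conditions follow.

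Now take data as in (C3). Adjoin a generic $x_1\colon Z_1\to U_1$, and continue to write $\rho$ for the rank function. Applying \eqref{eq:lower} with $c=a_1$, first for $d=0$ and then for $d=a_2$, gives
\[
|Z_1|\le\rho(a_1x_1),\qquad|W|\le\rho(a_2\ \ a_1x_1).
\]
Next adjoin a generic $x_2\colon Z_2\to U_2$. Applying \eqref{eq:lower} with $d=a_1x_1$ and $c=a_2$ gives $|W|\le\rho(a_1x_1\ \ a_2x_2)$. So this morphism is full, and (4) inverts it.

Thus any single instance of (C1), (C2) or (C3) can be satisfied in an extension, and it remains satisfied in further extensions. By transfinite induction, one extension satisfies all the instances arising in the given pair. Repeat this countably many times and take the direct limit. Every instance in the limit arises at some finite stage, so the limit is closed.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $(\calD,\rho)$ be a closed pair. Then $R_\calD$ is an exchange algebra, every idempotent of $\calD$ is equivalent to some $1_Z$, and $[1_Z]\mapsto|Z|$ is an isomorphism $V(R_\calD)\to G^+$. In type {\rm A}, the algebra $R_\calD$ is regular.
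\end{proposition}

\begin{proof}
Let $a\in\End(W)$. We first find $g\in G$ such that
\[
0\le g\le|W|,\qquad g\le\rho(a),\qquad|W|-g\le\rho(1-a).
\]
Subadditivity gives $|W|\le\rho(a)+\rho(1-a)$, so in type A we take $g=\rho(a)$. In type B, write $\rho(a)=F_1+G^+$ and $\rho(1-a)=F_2+G^+$, where the $F_i$ are finite subsets of $G^+$ containing $|W|$. Then $|W|-f_2\le f_1$ for all $f_i\in F_i$, and interpolation provides $g$.

Choose $Z_1,Z_2$ of sizes $g$ and $|W|-g$. The row $(a\ \ 1-a)$ is right invertible, so (C3) gives an isomorphism $(ax_1\ \ (1-a)x_2)$. Let $\binom{r_1}{r_2}$ be its inverse. Then $p=ax_1r_1$ is an idempotent equivalent to $1_{Z_1}$, and $1-p=(1-a)x_2r_2$. Hence $\End(W)$ is an exchange ring. If $a$ is idempotent, then $a=p\sim1_{Z_1}$.

It follows that $[1_Z]\mapsto|Z|$ is a homomorphism defined on all of $V(R_\calD)$. It is surjective by (C1). It is injective by (C3), applied with $a_1=1_W$, $a_2=0$ and $Z_2=0$.

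Now assume type A, and let $a\colon U\to W$. Apply (C3) with $a_1=a$, $a_2=1_W$ and $|Z_1|=\rho(a)$. With $r_1,r_2$ as before and $q=x_1r_1$, we have $1-aq=x_2r_2$, so $\rho(1-aq)\le|W|-\rho(a)$. Elementary row and column operations turn $\sm a{aq}a1$ into either of $a\oplus(1-aq)$ and $(a-aqa)\oplus1_W$. Therefore
\[
\rho(a-aqa)+|W|=\rho(a)+\rho(1-aq)\le|W|,
\]
and $a=aqa$ by (C2).
\end{proof}

\begin{theorem}\label{thm:canc}
Let $M$ be a cancellative conical refinement monoid. Then $M\cong V(E)$ for an exchange $K$-algebra $E$. If $M$ has an order-unit $u$, then $E$ can be taken unital, with $[1]$ corresponding to $u$.
\end{theorem}

\begin{proof}
Write $M=G^+$, where $G$ has interpolation. The zero category, with values in $\Up(G)$, is a pair of type B. Let $\calD$ be a closed extension, and apply Proposition \ref{prop:closed} to $E=R_\calD$. For the last assertion, use the corner $\End(Z)$ with $|Z|=u$.
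\end{proof}

In particular, Wehrung's monoid of cardinality $\aleph_2$ \cite{W98} is realized by an exchange algebra over every field, although no regular ring realizes it.

\begin{theorem}\label{thm:reg}
For every ordered group $G$, there are an ordered group $H\supseteq G$ with $H^+\cap G=G^+$ and a regular $K$-algebra $R$ with $V(R)\cong H^+$. Every element of $V(R)$ is the class of an idempotent of $R$.

Consequently, every cancellative conical monoid with an order-unit $u$ order-embeds in the $V$-monoid of a unit-regular $K$-algebra, with $u\mapsto[1]$.
\end{theorem}

\begin{proof}
Regard the zero category, with values in $G$, as a pair of type A, and apply Lemma \ref{lem:closed} and Proposition \ref{prop:closed}. For the last assertion, pass to the corner at an idempotent of class $u$. This is a unital regular ring with cancellative $V$-monoid, hence unit-regular \cite[Theorem 4.5]{vnrr}.
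\end{proof}

\begin{example}
Take the monoid $\{0,2,3,4,\dots\}\subseteq\Z^+$ with $u=2$. We obtain a unit-regular $K$-algebra $R$ and a projective module $Q$, of class $3$, such that $Q^2\cong R^3$ while $R$ is not isomorphic to a direct summand of $Q$. By regularity, $R$ does not embed in $Q$ at all.
\end{example}

A \emph{Sylvester matrix rank function} on a unital $K$-algebra is a real-valued rank function on its category of matrices, normalized so that $\rho(1)=1$.

\begin{corollary}\label{cor:sylv}
Every Sylvester matrix rank function on a unital $K$-algebra $A$ is induced, along a unital homomorphism, from one on a unit-regular $K$-algebra.
\end{corollary}

\begin{proof}
In the proof of Lemma \ref{lem:closed} for type A, replace the map of Lemma \ref{lem:fixed} by $\LL(\R)\to\R$, $(L,f)\mapsto\inf f$. This yields a closed extension, with values in $\R$, of the category of matrices over $A$. By Proposition \ref{prop:closed}, the endomorphism ring there of the object $A$ is regular with cancellative $V$-monoid, as required.
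\end{proof}

\section{Exchange rings of skew Laurent series}

Let $\sigma$ be an automorphism of a regular $K$-algebra $R$. The ring $R((t;\sigma))$ consists of the series $a=\sum_{n\ge n_0}r_nt^n$, multiplied by the rule $(rt^n)(r't^m)=r\sigma^n(r')t^{n+m}$. The \emph{order} $\ord a$ is the least $n$ with $r_n\ne0$, and $\ord0=\infty$. We work with the subalgebra
\[
E=E(R,\sigma):=\bigcup_{e=e^2\in R}eR((t;\sigma))e,
\]
which is the whole ring when $R$ is unital. Call an element of $eEe$ \emph{special} if it differs from $e$ by an element of positive order. By summing geometric series, we see that the special elements form a group.

For $\alpha,\beta\in V(R)$, write $\alpha\approx\beta$ if there are $c_n\in V(R)$ for $n\in\Z$, almost all zero, with
\[
\alpha=\sum_nc_n,\qquad\beta=\sum_n\sigma^nc_n.
\]

\begin{lemma}\label{lem:elim}
Let $e,f\in R$ be idempotents, $a\in fEe$ and $m\in\Z$. Then there are orthogonal decompositions $e=e'+e''$ and $f=f'+f''$ in $R$ with $[e']\approx[f']$, and special elements $g\in fEf$ and $h\in eEe$, such that
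\[
gah=a'+a'',
\]
where $a'\in f'Ee'$ has an inverse in $e'Ef'$, and $a''\in f''Ee''$ has order at least $m$.
\end{lemma}

\begin{proof}
If $\ord a\ge m$, take $e'=f'=0$. Otherwise we use downward induction on $n=\ord a$. Let $v=rt^n$ be the leading term of $a$, so that $r\in fR\sigma^n(e)$. Choose $r'\in\sigma^n(e)Rf$ with $rr'r=r$ and $r'rr'=r'$, and put $w=\sigma^{-n}(r')t^{-n}$. Then
\[
f_1:=vw=rr'\le f,\qquad e_1:=wv=\sigma^{-n}(r'r)\le e
\]
are idempotents of $R$, with $[f_1]=\sigma^n[e_1]$ and $v=f_1ve_1$.

Write $a=(a_{ij})$ with respect to $f_1,f-f_1$ and $e_1,e-e_1$. Both $wa_{11}$ and $a_{11}w$ are special, so $a_{11}$ has an inverse of order $-n$. The other three entries have order greater than $n$. Hence $g_1=f-a_{21}a_{11}^{-1}$ and $h_1=e-a_{11}^{-1}a_{12}$ are special, and
\[
g_1ah_1=a_{11}+(a_{22}-a_{21}a_{11}^{-1}a_{12}).
\]
The second summand lies in $(f-f_1)E(e-e_1)$ and has order greater than $n$. Apply the induction hypothesis to it.
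\end{proof}

\begin{theorem}\label{thm:laurent}
The algebra $E=E(R,\sigma)$ is an exchange $K$-algebra. The natural map $V(R)\to V(E)$ is surjective, and it identifies $\alpha$ with $\beta$ if and only if $\alpha\approx\beta$. Thus $V(E)\cong V(R)_\sigma$.
\end{theorem}

\begin{proof}
Since $M_n(E)=E(M_n(R),\sigma)$, it suffices to argue with elements rather than matrices.

Let $a\in eEe$, and apply Lemma \ref{lem:elim} with $f=e$ and $m=1$. The idempotent $p=g^{-1}f'g=ah(a')^{-1}g$ lies in $aEe$, and $(e-p)a=g^{-1}a''h^{-1}$ has positive order. So $pa+(e-a)$ is special, and $e=py+(e-a)z$ for some $y,z\in eEe$. As in \cite{Nich}, put $p'=p+py(e-p)$. This is an idempotent with $p'E=pE$, and
\[
e-p'=(e-py)(e-p)\in(e-a)Ee.
\]
Hence each $eEe$ is an exchange ring, and so is $E$. If $a$ is idempotent, then $a=p'\sim p\sim f'$. Therefore $V(R)\to V(E)$ is surjective.

The elements $\sigma(e)t$ and $et^{-1}$ show that $e\sim\sigma(e)$ in $E$. So $\alpha$ and $\beta$ have the same image whenever $\alpha\approx\beta$. Conversely, let $e,f\in R$ be idempotents, and let $a\in fEe$ have an inverse $b\in eEf$. Apply Lemma \ref{lem:elim} with $m>-\ord b$. Then $b_1=h^{-1}bg^{-1}$ is inverse to $a'+a''$. Hence $e''=b_1a''$ and $f''=a''b_1$ have positive order. As they lie in $R$, they vanish, and $[e]\approx[f]$.
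\end{proof}

\begin{example}\label{ex:M}
We show that $\calM$ has the form $V(R)_\sigma$. For integers $i\le j$, let $X_{ij}$ be the set of intervals of $\Z$, finite or infinite, which contain $[i,j]$. Let $Y_{ij}$ and $Z_{ij}$ consist of the members of $X_{ij}$ with least element $i$ and with greatest element $j$, respectively, and let $A_{ij}=\{[i,j]\}$. Identifying sets with their characteristic functions, we have
\begin{equation}\label{eq:cells}
\begin{gathered}
X_{ij}=X_{i-1,j}+Y_{ij}=X_{i,j+1}+Z_{ij},\\
Y_{ij}=Y_{i,j+1}+A_{ij},\qquad Z_{ij}=Z_{i-1,j}+A_{ij}.
\end{gathered}
\end{equation}
Classify the intervals which meet $[-n,n]$ by their intersection with it. The classes, which we call \emph{$n$-cells}, are the sets $X_{-n,n}$, $Y_{in}$, $Z_{-n,j}$ and $A_{ij}$ with $i>-n$ and $j<n$. Repeated use of \eqref{eq:cells} writes any $X_{ij}$, $Y_{ij}$, $Z_{ij}$ or $A_{ij}$ as a sum of $n$-cells, provided that $-n<i\le j<n$.

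Let $R$ be the $K$-span of all these functions. It is the union of the finite products of copies of $K$ spanned by the $n$-cells, so it is regular. Since the $n$-cells are disjoint and nonempty, the preceding remark shows that \eqref{eq:cells} is a presentation of $V(R)$.

Let $\sigma$ be translation by $1$. In $V(R)_\sigma$, the generators $X_{ij}$, $Y_{ij}$, $Z_{ij}$, $A_{ij}$ depend only on $l=j-i$. Call them $x_{l-1}$, $y_l$, $z_l$, $a_{l+1}$. After eliminating $x_{-1}$, the relations \eqref{eq:cells} become \eqref{eq:M}. Hence $V(E(R,\sigma))\cong\calM$, and the corner at $X_{00}$ is a unital exchange algebra realizing $\calM$.
\end{example}

\section{Embedding arbitrary conical monoids}

The plan is to unroll a conical monoid into a cancellative one, by letting each use of a relation take one unit of time. Theorem \ref{thm:reg} applies to the unrolled monoid, and Theorem \ref{thm:laurent} applies to the time shift. Since the shift must act on a ring, we need a functorial companion to Theorem \ref{thm:reg}.

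\begin{construction}
For a monoid $N$, let $B_0(N)$ be the $K$-algebra generated by idempotents $e_g$ for $g\in N$, with $e_0=0$, and by the entries of $1\times2$ rows $u_{g,h}$ and $2\times1$ columns $v_{g,h}$, subject to
\[
u_{g,h}v_{g,h}=e_{g+h},\qquad v_{g,h}u_{g,h}=e_g\oplus e_h\qquad(g,h\in N).
\]
Obtain $B_{n+1}(N)$ from $B_n(N)$ by freely adjoining, for each element $a$, an element $a'$ with $aa'a=a$. Then $R(N)=\varinjlim B_n(N)$ is a regular $K$-algebra which depends functorially on $N$. We write $[g]$ for $[e_g]$, so that $g\mapsto[g]$ is a natural homomorphism $N\to V(R(N))$.
\end{construction}

\begin{lemma}\label{lem:RN}
{\rm(a)} For each $c\in V(R(N))$, there is a finite subset of $N$ such that any two homomorphisms $N\to N'$ which agree on it send $c$ to the same element of $V(R(N'))$.

{\rm(b)} If $N=G^+$ for an ordered group $G$, then there are an ordered group $H\supseteq G$ with $H^+\cap G=N$ and a homomorphism $\delta\colon V(R(N))\to H^+$ with $\delta[g]=g$ for all $g\in N$.
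\end{lemma}

\begin{proof}
(a) Each element of $B_n(N)$ is built from finitely many generators of $B_0(N)$ by the algebra operations and the operations $a\mapsto a'$.

(b) Take $H$ and $R$ from Theorem \ref{thm:reg}. There is a homomorphism $B_0(N)\to R$ sending each $e_g$ to an idempotent of class $g$. It extends to $R(N)$ because $R$ is regular. Now apply $V$.
\end{proof}

\begin{construction}\label{con:time}
Let $M$ be a conical monoid. Let $F$ be the free commutative monoid on $M\setminus\{0\}$, and $\pi\colon F\to M$ the natural surjection. Let $T$ be either $\Z$, or the set $T_m$ formed from two copies of $\Z$ by identifying corresponding points $n\ge m$. Each $s\in T$ has a successor $s^+$.

Let $G_T$ be the free abelian group on $(M\setminus\{0\})\times T$. For $w\in F$ and $s\in T$, denote by $w_s\in G_T$ the copy of $w$ at $s$. Let $N_T\subseteq G_T$ be the submonoid generated by the elements
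\[
w'_{s^+}-w_s\qquad(s\in T,\ \ w,w'\in F,\ \ \pi w=\pi w').
\]
Suppose that a sum of these generators equals $\sum_s\bigl(y(s)_s-x(s)_s\bigr)$, where $x(s),y(s)\in F$. Let $\mu_s\in M$ be the sum of the elements $\pi w$ over the summands with index $s$. Almost all $\mu_s$ are zero. Comparing components at $s$, moving negative terms across and applying $\pi$, we obtain the conservation law
\begin{equation}\label{eq:flow}
\pi x(s)+\sum_{r^+=s}\mu_r=\pi y(s)+\mu_s\qquad(s\in T).
\end{equation}
If the sum is zero, then induction from the left shows that all $\mu_s$ vanish. As $M$ is conical, every summand is then zero. Thus $N_T$ is conical, and $G_T$ is an ordered group with positive cone $N_T$.
\end{construction}

\begin{theorem}\label{thm:embed}
Every conical commutative monoid $M$ order-embeds in $V(E)$ for some exchange $K$-algebra $E$. If $M$ has an order-unit $u$, then $E$ can be taken unital, with $u\mapsto[1]$.
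\end{theorem}

\begin{proof}
Put $N=N_\Z$ and $R=R(N)$. Let $\sigma$ be the automorphism of $N$, and hence of $R$, given by $w_n\mapsto w_{n+2}$. Put $E=E(R,\sigma)$, and write $\langle g\rangle$ for the image of $[g]$ in $V(E)$. If $\pi w=\pi w'$, then
\[
\langle w_2-w_0\rangle=\langle w_2-w'_1\rangle+\langle w'_1-w_0\rangle=\langle w_2-w'_1\rangle+\langle w'_3-w_2\rangle=\langle w'_3-w'_1\rangle.
\]
So $\phi(\pi w)=\langle w_2-w_0\rangle$ is a well-defined homomorphism $M\to V(E)$.

To prove that $\phi$ is injective, let $a,b\in F$ satisfy $\phi(\pi a)=\phi(\pi b)$. By Theorem \ref{thm:laurent}, $[a_2-a_0]\approx[b_2-b_0]$. After shifting the second element far enough, we find $j\ge1$ and $c_i\in V(R)$ such that
\[
\alpha:=[a_2-a_0]=\sum_{i=1}^{2j}c_i,\qquad\beta:=[b_{2j+2}-b_{2j}]=\sum_{i=1}^{2j}\sigma^ic_i.
\]
Put $c=\sum_{i=1}^{2j}\sum_{l=0}^{i-1}\sigma^lc_i$. Then
\begin{equation}\label{eq:bound}
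c\le\sum_{l=0}^{2j-1}\sigma^l\alpha=[a_{4j}-a_0].
\end{equation}
Also $\alpha+\sigma c=c+\beta$, and by induction
\begin{equation}\label{eq:tele}
[a_{2n}-a_0]+\sigma^nc=c+[b_{2j+2n}-b_{2j}]\qquad(n\ge1).
\end{equation}

We eliminate the unknown element $c$ by comparing two pasts with a common future. Let $T=T_{4j+1}$, and let $\iota,\iota'\colon\Z\to T$ be the two inclusions. We use the same letters for all the maps they induce. Apply Lemma \ref{lem:RN}(b) to $G_T$, obtaining $H$ and $\delta$. In $H$, equation \eqref{eq:tele} gives
\[
\delta\iota(c)+\iota(a_0-b_{2j})=\delta\iota(\sigma^nc)+\iota(a_{2n}-b_{2j+2n}),
\]
and likewise for $\iota'$. For large $n$, the maps $\iota\sigma^n$ and $\iota'\sigma^n$ agree on any given finite subset of $N$. By Lemma \ref{lem:RN}(a), the two right-hand sides then coincide, and so the left-hand sides coincide. Using $\delta\iota(c)\ge0$ and \eqref{eq:bound}, we get
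\[
\iota(a_0-b_{2j})\le\delta\iota'(c)+\iota'(a_0-b_{2j})\le\iota'(a_{4j}-b_{2j}).
\]
Therefore
\[
\iota(b_{2j}-a_0)+\iota'(a_{4j}-b_{2j})\in H^+\cap G_T=N_T.
\]

Apply \eqref{eq:flow} to this element, working from the left. On the first branch, $\mu_s=0$ for $s<0$, and $\mu_s=\pi a$ for $0\le s<2j$. For $2j\le s\le4j$, it has a constant value $z$ with $\pi a=\pi b+z$. Let $z'$ be the value of $\mu$ at the point $4j$ of the second branch. Then $\mu_s=z+z'$ for all $s>4j$. Since almost all $\mu_s$ vanish and $M$ is conical, $z=0$. Hence $\pi a=\pi b$, and $\phi$ is injective.

To obtain an order-embedding, form $M'$ by adjoining to $M$ generators $p_v,q_v$ for $v\in M$, with the relations $v+p_v=v+q_v$. Sending the new generators to $(0,1)$ defines a map $M'\to M\times\Z^+$, which shows that $M'$ is conical and contains $M$. If $v\nleq v'$ in $M$, then no defining relation applies to $v'+p_v$, so $v'+p_v\ne v'+q_v$ in $M'$. Now take an injective homomorphism $\phi\colon M'\to V(E)$ as above. If $\phi(v)\le\phi(v')$, then $\phi(v'+p_v)=\phi(v'+q_v)$, and hence $v\le v'$. So the restriction of $\phi$ to $M$ is an order-embedding.

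For the last assertion, pass to the corner at an idempotent of class $\phi(u)$.
\end{proof}

\begin{corollary}
For every $n\ge1$, there is a unital exchange $K$-algebra $A$ such that $M_n(A)$ is directly finite and $M_{n+1}(A)$ is not.
\end{corollary}

\begin{proof}
Embed $\langle u\mid(n+1)u=(n+2)u\rangle$ in $V(E)$ by Theorem \ref{thm:embed}, with $u=[1]$. The set $I=\{z\in V(E)\mid nu+z\le nu\}$ is an o-ideal, and $u\notin I$. We have $I=V(J)$ for an ideal $J$ \cite[Proposition 10.10]{AGsep}, and the exchange algebra $A=E/J$ has $V(A)\cong V(E)/I$ \cite[Proposition 1.4]{AGOP}. If $nu+y+z=nu+z'$ with $z,z'\in I$, then $y\in I$. So $M_n(A)$ is directly finite. On the other hand, $(n+1)u+u=(n+1)u$ and $u\ne0$ in $V(A)$.
\end{proof}

Laurent series rings over regular rings are seldom regular, so our argument leaves the following open.

\begin{question}
Does every conical commutative monoid embed in $V(R)$ for some regular ring $R$? Is every conical refinement monoid realized by an exchange ring?
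\end{question}

\end{document}
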